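# The Exact Complexity of Temporal Stream Logic modulo Theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Temporal stream logic (TSL) specifies reactive systems that keep data in cells and manipulate it through function and predicate terms. Finkbeiner, Heim, and Passing showed that TSL satisfiability is neither semi-decidable nor co-semi-decidable modulo uninterpreted functions, equality, and Presburger arithmetic. In this paper, we determine the complexity of these problems for every number of cells. With two or more cells, all three are $\Sigma^1_1$-complete. With one cell, satisfiability is EXPSPACE-complete for uninterpreted functions, where only semi-decidability was known. It is PSPACE-complete for Presburger arithmetic, and it remains $\Sigma^1_1$-complete for equality. We then classify all fragments obtained by fixing the number of cells and a signature of uninterpreted symbols, with or without equality. Each is decidable or $\Sigma^1_1$-complete, except for one family, which is $\Sigma^0_1$-complete.

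## 1 Introduction

Temporal stream logic (TSL) [11] describes reactive systems that store and transform data. It adds two ingredients to LTL. Predicates inspect the values of *cells*, and updates such as $[\![x\leftarrowtail f(y)]\!]$ determine their next values.

Finkbeiner, Heim, and Passing [10] extended TSL with first-order theories and studied its satisfiability problem, on which consistency checks for specifications rest. They considered the theories of uninterpreted functions $T_U$, equality $T_E$, and Presburger arithmetic $T_{\mathbb N}$. In all three, they proved that satisfiability is neither semi-decidable nor co-semi-decidable. Their reduction from the universal halting problem gives $\Pi^0_2$-hardness, and it uses one cell per program variable together with several auxiliary cells. They also showed that satisfiability in $T_U$ is semi-decidable for a single cell. This leaves open how undecidable the problem is and where undecidability begins.

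In this paper, we answer both questions. Theorems 1, 2, and 3 give the following picture.

| Theory | One cell | Two or more cells |
|---|---|---|
| $T_U$ | EXPSPACE-complete | $\Sigma^1_1$-complete |
| $T_E$ | $\Sigma^1_1$-complete | $\Sigma^1_1$-complete |
| $T_{\mathbb N}$ | PSPACE-complete | $\Sigma^1_1$-complete |

Thus, the general problems lie outside the arithmetical hierarchy, and no oracle for first-order arithmetic suffices to solve them.

The lower bounds need very few symbols. For $T_U$, one unary function and one unary predicate are enough. This suggests that every fragment given by a signature and a number of cells is either decidable or $\Sigma^1_1$-complete. Theorem 4 classifies all these fragments and shows that the dichotomy fails for exactly one family: two cells, one unary function, and equality as the only predicate. There, satisfiability is undecidable but semi-decidable. Intuitively, two cells can still multiply, but they cannot notice that a long chain of function applications has closed into a cycle.

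## 2 Preliminaries

A *signature* is a set of function and predicate symbols with arities. A symbol is *proper* if its arity is positive. Function symbols of arity zero are *constants*. Terms and atoms are built as in first-order logic, so predicate symbols do not occur inside terms. Terms are written out as trees. If $t$ has at most one variable, $t[v]$ is the result of substituting $v$ for it. The *orbit* of $v$ under $f$ is the sequence $v,f(v),f^2(v),\dots$

The theory $T_U$ has no axioms and infinitely many symbols of each arity. The theory $T_E$ adds equality, which we read as identity by passing to a quotient. The theory $T_{\mathbb N}$ is the first-order theory of $(\mathbb N,0,1,+,=)$, including its nonstandard models.

The class $\Sigma^0_1$ consists of the semi-decidable sets. The class $\Sigma^1_1$ consists of the sets defined by an arithmetical formula preceded by existential set quantifiers. Hardness for these classes refers to computable many-one reductions. For PSPACE and EXPSPACE, it refers to polynomial-time reductions.

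TSL formulas over a finite set $\mathbb C$ of cells are given by
$$\varphi ::= \mathit{true}\mid\neg\varphi\mid\varphi\wedge\varphi\mid\bigcirc\varphi\mid\varphi\,\mathcal U\,\varphi\mid A\mid[\![c\leftarrowtail t]\!],$$
where $c\in\mathbb C$, and the atom $A$ and the term $t$ use cells as variables. The operators $\Diamond$ and $\Box$ are derived as usual.

An *execution* consists of a structure, an initial valuation $\nu_0$ of the cells, and a sequence $\varsigma_0\varsigma_1\dots$ of maps from cells to terms. The value $\nu_{i+1}(c)$ is the value of $\varsigma_i(c)$ under $\nu_i$. At time $i$, an atom holds if it is true under $\nu_i$, and $[\![c\leftarrowtail t]\!]$ holds if $\varsigma_i(c)$ is syntactically $t$. The remaining operators are interpreted as in LTL. This is the semantics of [10], with terms evaluated immediately.

A formula $\varphi$ is *satisfiable in $T$* if it holds at time $0$ in some execution over a model of $T$. It is *finitary satisfiable* if such an execution can be chosen to use only self-updates and updates occurring in $\varphi$. All our results hold for both notions.

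## 3 TSL and Büchi Stream Automata

In this section, we translate between formulas and the Büchi stream automata (BSAs) of [10], which we use in a slightly simplified form.

A BSA has finitely many states, some of them initial and some accepting, and finitely many transitions $(q,g,u,q')$. The *guard* $g$ is a conjunction of literals. The *update* $u$ maps each cell to a term or to the symbol $\bullet$. A *run* in a structure starts in an initial state with arbitrary cell values. A transition can be taken if its guard holds. It updates all cells simultaneously, and $\bullet$ assigns an arbitrary value. A run is *accepting* if it visits accepting states infinitely often. A BSA is *nonempty* if it has an accepting run in some structure.

The first translation is essentially that of [10].

**Lemma 1 (Formulas to Automata).** *From a formula $\varphi$, one can compute in exponential time a BSA with the same cells that is nonempty if, and only if, $\varphi$ is (finitary) satisfiable in $T_U$, or in $T_E$ if equality occurs. It uses only atoms and terms of $\varphi$, self-updates, and $\bullet$.*

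*Proof.* Treat atoms and updates as propositions, require at most one update per cell at each time, and build a Büchi automaton for the resulting LTL formula [23]. Read its letters as guards and updates. If a letter contains no update for a cell $c$, use $\bullet$. Every value chosen by $\bullet$ can be named by a fresh constant. In the finitary case, use the self-update instead, or delete the transition if $[\![c\leftarrowtail c]\!]$ occurs in $\varphi$. ∎

For the converse, we must represent states without additional cells or symbols. Intuitively, we announce the $j$-th transition by waiting for $j$ steps.

**Lemma 2 (Automata to Formulas).** *Let $\mathcal B$ be a BSA without $\bullet$ in which no transition consists of self-updates only. One can compute a formula over the same cells and symbols that has a satisfying execution over exactly those structures in which $\mathcal B$ has an accepting run. All its satisfying executions are finitary.*

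*Proof.* Number the transitions $(q_j,g_j,u_j,q_j')$ from $1$. Let $\mathit{idle}:=\bigwedge_c[\![c\leftarrowtail c]\!]$ and
$$\beta_j:=\bigwedge_{i<j}\bigcirc^i\mathit{idle}\;\wedge\;\bigcirc^j\Big(g_j\wedge\bigwedge_c[\![c\leftarrowtail u_j(c)]\!]\Big).$$
Put $\alpha_q:=\bigvee_{j:\,q_j=q}\beta_j$ and $\gamma:=\bigwedge_j(\beta_j\to\bigcirc^{j+1}\alpha_{q'_j})$. The formula is
$$\bigvee_{q\text{ initial}}\alpha_q\;\wedge\;\gamma\;\wedge\;\Box(\neg\mathit{idle}\to\bigcirc\gamma)\;\wedge\;\Box\Diamond\Big(\neg\mathit{idle}\wedge\bigcirc\bigvee_{q\text{ accepting}}\alpha_q\Big).$$
Its satisfying executions consist of blocks of $j$ idle steps followed by transition $j$. At the start of a block, exactly one $\beta_j$ holds. Hence, the formula says that the blocks form an accepting run. ∎

## 4 High Undecidability of TSL Satisfiability

In this section, we determine the degree of undecidability of TSL satisfiability.

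**Theorem 1 ($\Sigma^1_1$-Completeness).** *TSL satisfiability is $\Sigma^1_1$-complete, and validity is therefore $\Pi^1_1$-complete, in each of the following theories:*

1. *$T_U$, already with two cells;*
2. *$T_E$, already with one cell;*
3. *$T_{\mathbb N}$, already with two cells;*
4. *every recursively axiomatized theory with equality that has a model in which some term $t(x)$ has an infinite orbit, already with three cells.*

The theorem follows from Lemma 3 and Lemmas 5 to 8.

**Lemma 3.** *TSL satisfiability in a recursively axiomatized theory is in $\Sigma^1_1$.*

*Proof.* By the Löwenheim–Skolem theorem, countable structures suffice. Existentially quantify over a structure, its first-order satisfaction relation, an execution, and the truth values of all subformulas at all times. It is an arithmetical condition that these obey the semantics and that the axioms and the formula hold. ∎

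For the lower bounds, we use a variant of the one-register machines of Minsky [20] and Conway [6] whose register only grows. A *multiplier* has finitely many states, an initial state $q_0$, accepting states, and finitely many rules $(q,r,a,q')$ with $1\le r\le 6<a$ and $6\mid ar$. We always write $b:=ar/6$, so $b>r$. For every $j\ge0$, the rule leads from $(q,6j+r)$ to $(q',aj+b)$. That is, it multiplies the register by $a/6$. Computations start in $(q_0,1)$.

**Lemma 4.** *It is $\Sigma^1_1$-hard whether a multiplier has a computation that visits accepting states infinitely often. It is $\Sigma^0_1$-hard whether it can reach a given state.*

*Proof.* Both statements hold for nondeterministic two-counter machines started with empty counters [1, 20]. Represent the counter values $c_1,c_2$ by any number $2^{c_1}3^{c_2}5^e$. Incrementing multiplies by $2$ or $3$. Decrementing multiplies an even number by $5/2$, or a multiple of three by $5/3$. A successful zero test multiplies a number not divisible by $2$, respectively $3$, by $5$. These are rules with $a\in\{12,18,15,10,30\}$. ∎

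The automata below have the states of a given multiplier and an *initialization* transition into $q_0$. They simulate a rule $(q,r,a,q')$ by any number $j\ge0$ of *loop* transitions followed by one *exit* transition into $q'$. Loop transitions lead to a non-accepting state that is private to the rule. Cells that are not mentioned keep their values. Lemma 2 applies to all these automata.

**Lemma 5.** *Satisfiability in $T_U$ is $\Sigma^1_1$-hard with two cells, any one proper function symbol, and any one proper predicate symbol.*

*Proof.* By repeating arguments, we may assume that the symbols $f$ and $p$ are unary. Let $Z_i(c):=\bigwedge_{k<i}\neg p(f^k(c))$.

| | Guard | Update |
|---|---|---|
| initialization | $\neg p(x)\wedge p(f(x))$ | $y\gets f^2(x)$ |
| loop | $Z_6(x)\wedge Z_a(y)$ | $x\gets f^6(x),\ y\gets f^a(y)$ |
| exit | $Z_r(x)\wedge p(f^r(x))\wedge Z_b(y)\wedge p(f^b(y))$ | $x\gets f^{r+1}(x),\ y\gets f^{b+1}(y)$ |

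Say that $(x,y)$ represents $n$ if $n$ is least with $p(f^n(x))$, and $y=f^{n+1}(x)$. The initialization yields a pair representing $1$. If $j$ loops and the exit are taken from a pair representing $n$, then $n=6j+r$, and the new pair represents $aj+b$. So every accepting run yields an accepting computation.

Conversely, a computation with register values $n_0,n_1,\dots$ yields a run in $(\mathbb N,+1)$, where $p$ has the characteristic word $0^{n_0}10^{n_1}1\cdots$. ∎

With equality, a single cell can store a pair.

**Lemma 6.** *Satisfiability in $T_E$ is $\Sigma^1_1$-hard with one cell, no predicate but equality, and either two proper function symbols or one function symbol of arity at least two.*

*Proof.* Take the automaton of Lemma 5. Introduce a cell $w$, unary symbols $\pi_x,\pi_y,e$, and a unary symbol $h_u$ for each update $u$. Let $\hat t$ arise from a term $t$ by substituting $\pi_x(w)$ for $x$ and $\pi_y(w)$ for $y$. Replace each atom $p(t)$ by $e(\hat t)=\hat t$. Replace each update $u$ by $w\gets h_u(w)$, and add the guards $\pi_c(h_u(w))=\widehat{u(c)}$ for $c\in\{x,y\}$.

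A run of the new automaton projects to a run of the old one, with $p$ the set of fixed points of $e$. Conversely, a run of the old automaton over $\mathbb N$ lifts to the new one. Take a bijective pairing with projections $\pi_x,\pi_y$, and let $e$ fix exactly the elements satisfying $p$.

It remains to reduce the unary symbols, say $f_0,\dots,f_{m-1}$, to two. Replace $f_i(t)$ by $g(h^i(t))$. A run over $g,h$ gives a run over the functions $g\circ h^i$. A run over a domain $M$ gives one over $M\times\mathbb Z_m$, with $h(v,i)=(v,i+1)$ and $g(v,i)=(f_i(v),0)$.

Any two proper symbols can play the roles of $g$ and $h$ by repeating arguments. Moreover, $h$ has no fixed point in the structure just defined. Hence, a single symbol $F$ of arity at least two also suffices, with $h(t):=F(t,\dots,t)$ and $g(t):=F(t,\dots,t,h(t))$. ∎

In Presburger arithmetic, one cell can multiply by chasing the other.

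**Lemma 7.** *Satisfiability in $T_{\mathbb N}$ is $\Sigma^1_1$-hard with two cells.*

*Proof.* Initialize with $x\gets1$ and $y\gets0$. The loop performs $x\gets x+(a-6)$ and $y\gets y+a$. The exit has the guard $x=y+r$ and performs $x\gets y+b$ and $y\gets0$.

After $j$ loops from $(n,0)$, the cells hold $(n+(a-6)j,\,aj)$. Distinct numerals are distinct in every model. So the exit is enabled exactly if $n=6j+r$, and it leads to $(aj+b,0)$. ∎

**Lemma 8.** *Let $T$ be a theory with equality that has a model in which a term $f(x)$ has an infinite orbit. Satisfiability in $T$ is $\Sigma^1_1$-hard with three cells, using only this term and equality.*

*Proof.* Let $D_i(c):=\bigwedge_{k=1}^{i}f^k(c)\ne y$.

| | Guard | Update |
|---|---|---|
| initialization | $\mathit{true}$ | $y,z\gets f(x)$ |
| loop | $D_6(x)\wedge D_a(z)$ | $x\gets f^6(x),\ z\gets f^a(z)$ |
| exit | $D_{r-1}(x)\wedge f^r(x)=y\wedge D_b(z)$ | $x\gets y,\ \ y,z\gets f^b(z)$ |

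Let $d(u,v)$ be the least $i\ge1$ with $f^i(u)=v$. If $j$ loops and the exit are taken from $(x,y,y)$, then $d(x,y)=6j+r$. The result is $(y,f^{n'}(y),f^{n'}(y))$ with $n'=aj+b$, and $f^k(y)\neq y$ for $1\le k\le n'$. If the initial value of $x$ has an infinite orbit, accepting runs thus correspond exactly to accepting computations, with register value $d(x,y)$.

If the orbit is finite, $y$ eventually lies on a cycle, say of length $\lambda$. From then on, the guards ensure $n'<\lambda$, so $d(y,f^{n'}(y))=n'$. The register then grows with every rule but stays below $\lambda$. Hence, no accepting run exists in this case. ∎

## 5 Decidable Single-Cell Fragments

In this section, we show that the numbers of cells in parts 1 and 3 of Theorem 1 are optimal.

**Theorem 2 (One Cell in $T_U$).** *Satisfiability in $T_U$ is EXPSPACE-complete for formulas with one cell.*

Intuitively, the term stored in the cell only grows until it is overwritten by a value that does not depend on it. A run thus splits into segments, and exponentially many different segments suffice. They may test the same terms, so we simulate them together, in order of increasing term height. Conversely, resetting the cell lets a formula scan the same data exponentially often. The proof is given in Appendix A.

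**Theorem 3 (One Cell in $T_{\mathbb N}$).** *Satisfiability in $T_{\mathbb N}$ is PSPACE-complete for formulas with one cell.*

*Proof.* Every term of $\varphi$ equals $\alpha x+\beta$ with $0\le\alpha,\beta\le N:=|\varphi|$. Hence, in all models, each atom is constantly true, constantly false, or equivalent to $x=i$ for some $i\le N$.

Represent every value other than $0,\dots,N$ by $\infty$. An update maps $\infty$ to $\infty$ if $\alpha\ge1$, and to $\beta$ otherwise. So atoms and updates are well defined on these $N+2$ values. In the non-finitary case, a term not occurring in $\varphi$ can produce each of them. Every sequence of abstract steps is realized in $\mathbb N$. We therefore test the product of this abstraction with the Büchi automaton from the proof of Lemma 1 for emptiness. Done on the fly, this takes polynomial space.

LTL satisfiability with a single proposition is PSPACE-hard [8]. Replacing the proposition by $[\![x\leftarrowtail0]\!]$ gives the lower bound. ∎

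## 6 Classification by Signature

In this section, we restrict the symbols as well as the cells. Let $\sigma$ be a decidable set of symbols of $T_E$, where equality counts as a proper predicate symbol. For $k\in\{1,2,\dots,\infty\}$, let $\mathrm{SAT}(\sigma,k)$ be the satisfiability problem in $T_E$ for formulas over $\sigma$ with at most $k$ cells. If $\sigma$ lacks equality, this is satisfiability in $T_U$. We call $\sigma$ *thin* if it has exactly one proper function symbol and this symbol is unary.

**Theorem 4 (Trichotomy).** *The problem $\mathrm{SAT}(\sigma,k)$ is*

1. *decidable if $\sigma$ has no proper function symbol, if $\sigma$ has no proper predicate symbol, or if $k=1$ and $\sigma$ is thin or lacks equality;*
2. *$\Sigma^0_1$-complete if $k=2$, $\sigma$ is thin, and equality is its only proper predicate symbol;*
3. *$\Sigma^1_1$-complete in all other cases.*

By Lemma 1, it suffices to prove the upper bounds for the nonemptiness of BSAs.

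**Lemma 9.** *Nonemptiness is decidable for BSAs without proper function symbols and for BSAs without proper predicate symbols.*

*Proof.* Without proper predicate symbols, guess the truth values of the atoms and test an ordinary Büchi automaton for emptiness.

Without proper function symbols, we use an amalgamation argument as in [2]. The *type* of a valuation is the set of true atoms over the cells and the symbols of the BSA. There are finitely many types. A transition leads from a type $\theta$ to a type $\theta'$ if $\theta$ satisfies the guard and $\theta'$ agrees with $\theta$, via the update, on all atoms that avoid the cells receiving $\bullet$. Every run induces a path in this finite graph.

Conversely, realize a path step by step. Use fresh elements for those values of $\theta'$ that are not named by a constant or by a cell receiving a term. Every atom not fixed by the previous step involves a fresh element and can be interpreted as required. ∎

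**Lemma 10.** *Nonemptiness is decidable for BSAs with one cell over a thin signature.*

*Proof.* By Rabin [21], the monadic second-order theory of the countable structures with one unary function is decidable. We express nonemptiness in this logic. Constants become existentially quantified variables. For each atom $A(x)$ other than an equation, we existentially quantify a set $X_A$. For all atoms $A=p(t_1,\dots,t_m)$ and $A'=p(t'_1,\dots,t'_m)$, we require
$$\forall v,v'.\ \bigwedge_i t_i[v]=t'_i[v']\ \to\ (v\in X_A\leftrightarrow v'\in X_{A'}).$$
This holds exactly if the sets come from an interpretation of the predicates.

A set of configurations is a tuple of sets, one for each state. Thus, the step relation and reachability are definable. An accepting run exists exactly if there is a nonempty set of reachable accepting configurations, each of which reaches a member of the set in at least one step. ∎

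We turn to the exceptional family.

**Lemma 11.** *Satisfiability is $\Sigma^0_1$-hard with two cells, one unary function $f$, and equality.*

*Proof.* We run a multiplier backwards. The *depth* of $v$ is the least $i$ such that $f^i(v)$ is a fixed point of $f$. For $i\ge1$, the guard $E_i(c):=f^{i-1}(c)\ne f^i(c)\wedge f^i(c)=f^{i+1}(c)$ says that $c$ has depth $i$.

The initialization performs $y\gets x$ and enters the target state. For a rule $(q,r,a,q')$, the loops and the exit now lead from $q'$ to $q$. The loop performs $x\gets f^{a-6}(x)$ and $y\gets f^a(y)$. The exit has the guard $E_b(y)$ and performs $x,y\gets f^{b-r}(x)$.

Starting from $x=y$, the exit is enabled after $j$ loops exactly if the initial depth was $aj+b$. The new depth is then $6j+r$. From $q_0$, the guard $E_1(x)$ leads to the only accepting state, where the automaton stays. These last transitions perform $x\gets f(x)$.

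An accepting run yields a computation that reaches the target. Conversely, such a computation yields a run in $\mathbb N$ with the truncated predecessor function. ∎

**Lemma 12.** *Nonemptiness is in $\Sigma^0_1$ for BSAs with two cells over a thin signature whose only proper predicate symbol is equality.*

Intuitively, an infinite run either becomes periodic in a way that Presburger arithmetic can verify, or it performs large multiplications like the one in Lemma 7. In the second case, we close an orbit into a cycle during a multiplication and obtain a run that repeats. The proof is given in Appendix B.

*Proof of Theorem 4.* Part 1 follows from Lemmas 9 and 10 and Theorem 2. Part 2 follows from Lemmas 11 and 12.

In part 3, the upper bound is Lemma 3, and $\sigma$ has proper symbols of both kinds. If $\sigma$ contains equality and is not thin, Lemma 6 applies. Otherwise, $k\ge2$. If $\sigma$ has a proper predicate symbol besides equality, Lemma 5 applies. In the remaining case, $\sigma$ is thin, contains equality, and $k\ge3$, so Lemma 8 applies. ∎

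## 7 Related Work

The undecidability of TSL was first shown through Post's correspondence problem [11]. The closest work to ours is [10]. To our knowledge, its bounds have not been improved since.

Proving $\Sigma^1_1$-hardness through recurring computations goes back to Harel, Pnueli, and Stavi [12], and we use the formulation of Alur and Henzinger [1]. Demri and Gascon [7] classify LTL with Presburger constraints by syntactic resources and obtain $\Sigma^1_1$-completeness with two variables. Their constraints can decrement a variable directly, whereas a term over $T_{\mathbb N}$ cannot subtract. Hussak [13] gives decidable and undecidable fragments of quantified temporal logic with function symbols.

BSAs are nondeterministic program schemes with a Büchi condition. The use of two variables as reading heads in Lemma 5 is due to Luckham, Park, and Paterson [17]. Kozen [15] determines the degrees of halting and equivalence for schemes over small signatures. Chandra [5] studies one-variable schemes with resets and equality tests. Schulze Frielinghaus, Petter, and Seidl [22] analyze programs in which every assigned term has at most one variable. Keeping a bounded window on a term graph, as we do in Appendix A, is an idea of Lewis [16]. It also underlies the verification of coherent programs [18].

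Theorem 4 follows the pattern of the classical decision problem [3], which Mathur, Mestel, and Viswanathan [19] recently studied for regular sets of formulas.

## 8 Conclusion

We have determined the complexity of TSL satisfiability in $T_U$, $T_E$, and $T_{\mathbb N}$ for every number of cells. Moreover, we have shown that every fragment given by uninterpreted symbols, optional equality, and a number of cells is decidable, $\Sigma^0_1$-complete, or $\Sigma^1_1$-complete, and we have identified which case applies. Within the decidable fragments of Theorem 4, we have not determined the complexity for each individual signature.

## A Single-Cell Formulas (Proof of Theorem 2)

### A.1 Upper Bound

Let $\mathcal B$ be the BSA of Lemma 1, with cell $x$. Let $\mathcal T$ consist of $x$ and all subterms of its atoms and update terms, where atoms count as terms. The size of $\mathcal T$ is linear in $|\varphi|$. Let $K\ge1$ bound the heights of its members.

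*Segments.* A path of $\mathcal B$ determines a sequence of ground terms, its *values*. The first is a fresh constant. An update $t$ turns $v$ into $t[v]$, and $\bullet$ yields a fresh constant. Substituting the values into the guards gives a set of ground literals. If the path underlies a run, this set is *consistent*: no atom occurs with both signs. Conversely, a consistent set can be satisfied in the term algebra.

Cut the path after every update that is ground or $\bullet$. The *entry* of a resulting segment is its first state together with the preceding update, which we take to be $\bullet$ for the first segment. The number $E$ of possible entries is exponential.

Consider an accepting run. If it has infinitely many segments, at most $2E$ of them fit together into a path from the initial entry and a cycle through an accepting state. Otherwise, at most $E$ of them lead to the infinite last segment. In both cases, the literals of the selected segments are consistent. Conversely, any such selection with consistent literals gives an accepting run in the term algebra, since $\bullet$ may choose the same constant whenever a segment is repeated.

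We guess the entries of the selected segments, their order, and which segment is to be accepting. It remains to find segments with jointly consistent literals.

*Simulation by height.* Within a segment, each transition keeps the value or raises its height by between $1$ and $K$. We proceed in stages $h=0,1,\dots$. Stage $h$ guesses all transitions that the segments take at values of height $h$. If the infinite segment stays at its current value forever, we guess a finite accepting lasso of self-updates for it.

Let $G$ contain the ground members of $\mathcal T$ and the fresh constants of the selected segments. After stage $h$, we store one node for each term in
$$D_h:=G\cup\{t[v]\mid t\in\mathcal T,\ v\text{ a value of height between }h-K\text{ and }h\}.$$
These are $O(EK|\mathcal T|)$ nodes. Each node records how long ago it was last constructed and by how much its height exceeds $h$. For an atom, it also records any truth value imposed so far.

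Nodes in $G$ and nodes of height greater than $h$ also record their root symbol and pointers to their arguments. These arguments lie in $D_h$, because such a node $t[v]$ has $t\ne x$. Each unfinished segment records its state and points to its next value, which also lies in $D_h$.

In stage $h+1$, we build the terms $t[v]$ bottom-up for every value $v$ of height $h+1$. Unless $t$ is ground or $x$, the term $t[v]$ has height greater than $h+1$. If it is already present, we therefore recognize it by its root symbol and arguments, so no duplicate is created. We then guess the transitions, record their literals, and reject on a conflict. Finally, we delete the nodes outside $D_{h+1}$.

Every conflict is detected. Atoms in $G$ are never deleted. If two non-ground atoms have the same instance $A[v]=A'[v']$, then the heights of $v$ and $v'$ differ by less than $K$. The earlier instance is thus still stored when the later one is built.

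The stored data has exponential size and does not include $h$ itself. We need to reach a point at which all finite segments are complete. If the infinite segment is still growing, we then need a cycle of the simulation in which it visits an accepting state. This is a reachability and cycle test on exponentially long states, and it is in EXPSPACE by Savitch's theorem.

### A.2 Lower Bound

The following tiling problem is EXPSPACE-complete [9]. The input consists of a finite set $D$, relations $H,V\subseteq D^2$, tiles $d_0,d_1\in D$, and $n$ in unary. The question is whether some word $w_0\dots w_{N-1}$ over $D$ has these properties:

- $N$ is a positive multiple of $2^n$, $w_0=d_0$, and $w_{N-1}=d_1$;
- $(w_i,w_{i+1})\in H$ unless $2^n\mid i+1$;
- $(w_i,w_{i+2^n})\in V$ whenever $i+2^n<N$.

We store $w_i$ at $f^i(c)$ with predicates $p_d$, and the column $i\bmod2^n$ with predicates $b_0,\dots,b_{n-1}$. A predicate $e$ marks the end of the word. Let $\mathit{go}$, $\mathit{reset}$, and $\mathit{stay}$ be the updates of $x$ with $f(x)$, $c$, and $x$. Let $\mathit{end}:=\mathit{go}\wedge\bigcirc\neg\mathit{go}$. We require $\mathit{reset}\wedge\bigcirc\mathit{go}\wedge\Box\Diamond\neg\mathit{go}$ and
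$$\Box\big(\mathit{go}\to\neg e(x)\wedge\bigcirc(\mathit{go}\vee(\mathit{reset}\wedge e(x)))\big),$$
$$\Box\Big(\mathit{end}\to\bigwedge_{i<n}\bigcirc^{i+2}(\mathit{reset}\vee\mathit{stay})\wedge\bigcirc^{n+2}\mathit{go}\Big).$$
An execution thus consists of infinitely many passes over the same values $c,\dots,f^{N-1}(c)$. Each pass is followed by a reset and by $n$ steps that leave the value at $c$. These steps spell $n$ bits. During the pass, bit $i$ is expressed by
$$a_i:=\mathit{go}\;\mathcal U\,(\neg\mathit{go}\wedge\bigcirc^{i+1}\mathit{stay}).$$
At each $\mathit{end}$, we require $\bigcirc^{n+2}a_i\leftrightarrow(a_i\oplus\bigwedge_{j<i}a_j)$ for all $i$. Hence, the passes cycle through all column numbers.

Next, we require $p_{d_0}(c)$ and $\neg b_i(c)$ for all $i$. At every $\mathit{go}$ step, we require the following:

- exactly one $p_d(x)$ holds;
- $b_i(f(x))\leftrightarrow(b_i(x)\oplus\bigwedge_{j<i}b_j(x))$ holds for all $i$;
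- the tiles at $x$ and $f(x)$ are related by $H$, unless all $b_i(x)$ hold;
- if $\mathit{end}$ holds, then so do $p_{d_1}(x)$ and all $b_i(x)$.

Finally, each pass checks its own column. With $\mathit{col}:=\mathit{go}\wedge\bigwedge_i(b_i(x)\leftrightarrow a_i)$, we require for each $d\in D$
$$\Box\Big(\mathit{col}\wedge p_d(x)\to\bigcirc\Big((\mathit{go}\wedge\neg\mathit{col})\;\mathcal U\,\big(\neg\mathit{go}\vee(\mathit{col}\wedge\textstyle\bigvee_{(d,d')\in V}p_{d'}(x))\big)\Big)\Big).$$
The conjunction has polynomial size, and all its satisfying executions are finitary. Each of them describes a tiling, and each tiling yields one over $(\mathbb N,+1)$. ∎

## B Two Cells and One Unary Function (Proof of Lemma 12)

Let $\mathcal B$ be a BSA with cells $x,y$ over $f$, constants, and equality. Nullary predicates are eliminated by trying all truth values. We define three kinds of finite *certificates*. Each can be checked effectively and implies nonemptiness. We then show that every nonempty $\mathcal B$ has one.

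First, we normalize $\mathcal B$. We record in the state whether the cells have been swapped. We replace the assignment of a constant or of the other cell by $\bullet$ followed by an equality test. After splitting transitions, each one changes at most one cell, either by applying $f$ (a *move*) or by $\bullet$ (a *jump*). Let $K\ge1$ bound the number of occurrences of $f$ in any term of a guard.

### B.1 Universal Structures

A *skeleton* $S$ consists of a finite *core*, which contains the constants, and finitely many disjoint *rays* $\rho_1,\rho_2,\dots$ with $f(\rho_n)=\rho_{n+1}$. The image of a core element is in the core or is the first element of a ray, and each first element is such an image. Every finitely generated structure has this form.

The *base* consists of $S$ and countably many new cycles of each length. We obtain $U(S)$ from the base and countably many copies of $(\mathbb Z,+1)$ by attaching countably many trees to every element. In these trees, $f$ points towards the attachment point and every node has countably many preimages. Every countable extension of $S$ embeds into $U(S)$, and embeddings preserve runs. So we only consider runs in the computable structures $U(S)$.

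Elements connected to a copy of $\mathbb Z$ are *free*. Every other element $v$ has a *height*, the least $h$ such that $f^h(v)$ is in the base, and a *foot* $f^h(v)$. If the foot is $\rho_n$, then $v$ has *index* $n$. It is *low* if $h\le K$ and *high* if $h>K$.

Two elements are in the same *class* if both are free, or if they have the same height and their feet are equal or lie on new cycles of equal length. Elements of one class are mapped to each other by automorphisms. For fixed $w$ and $j$, the solutions $v$ of $f^j(v)=w$ lie in finitely many classes.

Elements $u,v$ are *close* if $f^a(u)=f^b(v)$ for some $a,b\le K$. An element $v$ is *central* if it is close to a core element or if $f^K(v)$ lies on a cycle of length at most $K$. Central elements are low, lie in finitely many classes, and never have an index above $K$.

Apart from identities $t=t$, an atom mentioning just one cell is false unless that cell is central. An atom mentioning both cells is false unless they are close.

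### B.2 Runs and Phases

Suppose that some accepting run has finitely many jumps. Choose $S$ to contain both values after the last jump. Jump-free runs in $S$ are simulated by a one-counter automaton. Its counter holds the difference of the two indices, where core elements count as $0$. Its state holds the rays, and the exact value of each cell whose index is at most $K$. Büchi emptiness of such automata is decidable [4]. A certificate of the *first kind* consists of $S$ and a finite run to a configuration in $S$ from which this automaton accepts.

From now on, fix an accepting run with infinitely many jumps. A *phase* extends from just after one jump up to and including the next. At the start of phase $i$, the *new* cell has an arbitrary value and the *old* cell has a value $v_i$. The *label* $s_i$ consists of the state and the name of the old cell. The final jump *keeps* one cell, whose value is $v_{i+1}$. A phase is *marked* if it visits an accepting state.

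A certificate of the second kind is a *lasso*. This is a finite run in some $U(S)$ that reaches a pair $(s,v)$ and later a pair $(s,v')$, with a marked phase in between and $v,v'$ in the same class. Applying powers of an automorphism extends it to an accepting run. The third kind is defined in Section B.3.

**Assume that there is no certificate of any kind.** Since there is no lasso,
$$\text{each class contains only finitely many }v_i.\tag{$*$}$$
We repeatedly discard finite prefixes of the run, and *late* means after a sufficiently long prefix.

A phase is a *break* if the new cell is kept and the cells are never close. If phase $i$ is not a break, then $f^K(v_{i+1})$ lies in the orbit of $v_i$.

**Lemma 13.** *The run has only finitely many breaks.*

*Proof.* Call an element *outer* if its orbit contains no central element, and *inner* otherwise.

Suppose that infinitely many breaks start from outer values, all with the same label. Fix one of them, phase $i$. For almost all others $j$, the transitions of phase $i$ can also be taken from $v_j$, with the same values of the new cell. Indeed, the old cell is never central. By $(*)$, for almost all $j$, it does not come close to these finitely many values within the length of the phase. We thus return from $(s_j,v_j)$ to $(s_{i+1},v_{i+1})$ and obtain a lasso. So only finitely many breaks start from outer values.

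If $v_i$ is outer and phase $i$ is not a break, then $f^K(v_{i+1})$ is outer. If $v_{i+1}$ is nevertheless inner, it reaches a central element within $K$ steps. By $(*)$, this happens finitely often. Hence, either almost all $v_i$ are outer, and we are done, or almost all are inner.

The feet of inner elements lie in finitely many classes. In the second case, $(*)$ therefore shows that almost all $v_i$ are high. Suppose that infinitely many breaks end with the same label, and fix a late one, phase $i$. In any later one, the new cell is high throughout. Replace its values by a path with equally many moves that ends in the class of $v_{i+1}$, inside a tree that the orbit of the old cell avoids. No atom changes its truth value, so we again obtain a lasso. ∎

### B.3 A Semilinear Relation

We now consider only phases that are not breaks. All late $v_i$ then lie in one connected component, which is not free by $(*)$. If $v_{i+1}$ is high, it has the same foot as $v_i$, and its height is larger by at most $K$. We distinguish two cases.

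- **Case H: almost all $v_i$ are high.** They share a foot, and by $(*)$ their heights tend to infinity. Let $R$ relate $(s,n)$ to $(s',n')$ if a phase leads from height $n$ to height $n'$ over this foot, where $n,n'>K$. Then $n'\le n+K$.

- **Case L: infinitely many $v_i$ are low.** By $(*)$, the component contains a ray, and the indices of the $v_i$ tend to infinity. From now on, indices refer to this ray. A *round* is a sequence of phases from a low value to the next low kept value. Add the height to the label. Let $R$ relate $(s,n)$ to $(s',n')$ if a round leads from index $n$ to index $n'$, where $n,n'>2K$. Then $n'\ge n-K$.

In both cases, $R$ also records whether a step is marked. The run gives an $R$-path $(s_i,n_i)$ with $n_i\to\infty$ and infinitely many marked steps.

**Lemma 14.** *(a) A phase that ends in a high value of index above $K$ can be replayed at any index above $K$ and any final height above $K$, with the same change of height. (b) The relation $R$ is effectively definable in Presburger arithmetic.*

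*Proof.* For two cells in one component, let $d_x,d_y$ be their distances to the first common element of their orbits. If the orbits first meet on a cycle, choose any element of it. Each move decrements one distance, and distances may become negative. Two values $f^a(x),f^b(y)$ outside cycles are equal exactly if $d_x-a=d_y-b\le0$.

(a) The kept cell is high throughout the phase. If the cells never become close, the kept cell is the old one, and we can place it in a tree that the new cell avoids. Otherwise, the orbits merge outside the base, at most $K$ steps beyond the final kept value. Neither cell is then ever central, and the atoms depend only on $d_x,d_y$.

(b) Consider a single phase. If the new cell starts in another component, that component can be taken from a finite list, because all components without central elements behave alike. The initial values are described by their feet, their heights, and $d_x,d_y$. The possible descriptions form a Presburger set.

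The atoms not covered by the criterion above are determined by the feet and heights, with indices and heights truncated at $K+1$. So the phase is simulated by a machine with one unrestricted counter, for $d_x-d_y$, and finitely many counters that each change in one direction only. By Ibarra [14], machines with a pushdown store and reversal-bounded counters have effectively semilinear Parikh images. Reading the initial and final parameters as unary input shows that the phase relation is effectively semilinear. This settles Case H.

In Case L, part (a) shows that phases ending high are the steps of a one-counter automaton on the height, with semilinear sets of counter changes. Its reachability relation is effectively semilinear by the same theorem. We obtain $R$ by composing it with one further phase. ∎

A certificate of the *third kind* consists of $S$, a foot or ray defining $R$, a Presburger set $X$ of pairs, a finite run reaching $X$, and a number $\ell$. From every pair in $X$, some $R$-path of at most $\ell$ steps, one of them marked, must lead back into $X$. This condition is decidable by Lemma 14.

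### B.4 Pumping

By quantifier elimination, $R$ is a finite union of *pieces*. Each piece fixes the labels, the mark, and the residues of $n,n'$ modulo a common number $L$. It also requires $(n,n')$ to lie in a rational polyhedron in the nonnegative quadrant. We add the residue to the label.

A *direction* of a piece is a vector $(a,b)\in(L\mathbb N)^2$ in the recession cone of its polyhedron. The piece is closed under adding its directions. Assign each step of the run to a piece. We may assume that every assigned piece is used infinitely often. Since $n_i\to\infty$, each of them has a direction with $a,b>0$. We use two consequences.

- **Scaling.** Take a segment of the run from $(s,n)$ to $(s',n')$, and choose such a direction for each step. For all $k\ge0$, we obtain a path from $(s,n+kM)$ to $(s',n'+kM')$ with the same marks. Here, $M'/M$ is the product of the slopes $b/a$, and $M,M'$ can be made divisible by any given number.

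- **Shifting.** For every bound on $|n'-n|$, there is a threshold above which membership in a piece depends only on $n'-n$ and the labels.

The step sizes $|n_{i+1}-n_i|$ are unbounded. Otherwise, a late marked segment from $(s,n)$ to $(s,n')$ with $n'>n$ could be shifted, and $X=\{(s,n+k(n'-n))\mid k\ge0\}$ would give a certificate.

Let $\varepsilon=1$ in Case H and $\varepsilon=-1$ in Case L. Each step then increases $\varepsilon n$ by at most $K$. Let $B$ be $K$ times the number of labels.

**Lemma 15.** *Suppose that arbitrarily late segments increase $\varepsilon n$ by more than $B$. Then there are a label $s$, visited infinitely often, and $d>0$ such that $(s,m)$ reaches $(s,m+\varepsilon d)$ for all large $m$ with the residue of $s$.*

*Proof.* In a shortest such subsegment, all values lie between the two end values. So all its steps have size at most $B+K$. It contains more record values of $\varepsilon n$ than there are labels, so two records have the same label. The path between them can be shifted. Choose a label that arises in this way infinitely often. ∎

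*Case H is impossible.* Lemma 15 applies because $n_i\to\infty$. All directions satisfy $b\le a$. Since the step sizes are unbounded, some piece used infinitely often has a direction with $0<b<a$.

Take a late segment from $(s,n)$ to $(s,n')$ with $n\equiv n'\pmod d$ that contains a marked step and a step in this piece. Scale it with $M'<M$, both divisible by $d$. For large $k$, Lemma 15 leads to $(s,n+kM)$ from both $(s,n)$ and $(s,n'+kM')$. This gives a lasso.

### B.5 Closing the Ray

It remains to refute Case L. We first establish three properties.

**(L1)** *For late $i<j$, we have $n_j\ge n_i-B$.*

Otherwise, Lemma 15 applies. Take late visits $(s,n)$ and $(s,n')$ with $n<n'$, $n\equiv n'\pmod d$, and a marked step in between. Descending from $n'$ to $n$ gives a lasso.

**(L2)** *There is a number $W$ with the following property. If the run passes from label $s$ to label $s'$ infinitely often, then for all large $m$, the pair $(s,m)$ has at most $W$ successors with label $s'$.*

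Otherwise, some piece for $s,s'$ has a two-dimensional recession cone. The successors of $(s,m)$ in this piece then fill an interval of the residue class of $s'$. Its length tends to infinity with $m$, and its members are at least $m-K$.

Scale a marked segment of the run from $(s',n')$ to $(s,n)$ with $n\ge n'$. All slopes are at least $1$, so $M'\ge M$. For large $m$, the pair $(s,m)$ has a successor $(s',n'+kM)$ with $n'+kM\ge m$. From there, we reach $(s,n+kM')$, and $n+kM'\ge m$. So $X=\{(s,m)\mid m\text{ large}\}$ gives a certificate.

For the third property, call the last phase of a round a *chase* if the new cell is central at some time and the cells later become close. The *tail* of the round begins at the first moment of closeness in the chase. At that moment, both cells are low and their indices differ by at most $K$. If there is no chase, the tail is the whole round.

The *type* of a tail consists of its final label, its mark, and its initial configuration up to automorphisms and translation along the ray by multiples of $L$. There are finitely many types. The *displacement* of a tail is its final index minus the initial index of the old cell.

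Every tail can be replayed at all sufficiently large indices with the right residue. For phases ending high, this is Lemma 14(a). For the part of the last phase that lies in the tail, there are two possibilities. If the cells are close at some time, both have indices above $K$ throughout this part, and we translate both. If they are never close, the old cell is kept, and we translate it beyond everything that the new cell visits.

The displacements along the run are bounded. Otherwise, infinitely many rounds with the same initial label and the same tail type have distinct displacements. Substituting $W+1$ of these tails into a much later one of these rounds contradicts (L2).

Hence, we may replace all late tails by replays of finitely many fixed tails, without changing the path $(s_i,n_i)$. This gives a constant $C$ with the following property.

**(L3)** *In a late round ending at index $n'$, whenever both cells are low and have indices, these are at most $n'+C$. In the tail of a chase, they differ by at most $C$.*

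For tails, this holds by the replacement. In phases ending high, the kept cell is never low. In a chase before its tail, it holds because indices do not decrease within a phase.

The step sizes are unbounded, so rounds with arbitrarily large increases exist. They contain chases, and we may assume that they all end with the same label $s'$. Fix a late pair $(s',m)$ of the run. Then choose a much later such round from $(s,n)$ to $(s',m')$, with a marked step in between. We take both $n$ and $m'-n$ large compared with $m$, $B$, $C$, $K$, the core, the number of states, and the discarded prefix.

Put $\lambda:=m'-m$ and identify $\rho_k$ with $\rho_{k+\lambda}$ for all $k\ge m$. The quotient is again of the form $U(S')$, and the kept values at $(s',m)$ and $(s',m')$ are now in the same class. There is no lasso, so some atom that was false, at a moment up to the end of the chosen round, has become true.

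The two sides of this atom are $\rho_k$ and $\rho_{k'}$ with $k\ge m$ and $k'\ge k+\lambda$. As $m,\lambda>K$, they come from different cells. At this moment, both cells are therefore low, one has index at least $m'-K$, and their indices differ by at least $\lambda-K$.

By (L1) and (L3), earlier rounds have only indices up to $n+B+C<m'-K$ at moments when both cells are low. By (L3), the moment is not in the final tail either. So it lies in the final chase, before the tail. The trailing cell has index at most $m+C+K<n$, so it is the new cell. We now find two cycles of $\mathcal B$ in this chase.

- Before this moment, the old cell has made at least $m'-K-n$ moves along the ray. The number of moves that the new cell has made while low is bounded in terms of $m$, $C$, $K$, and the core. So there is a cycle in which the old cell makes $e\ge1$ moves along the ray, while the new cell rests or stays high.

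- Between this moment and the tail, the new cell makes at least $\lambda-C-3K$ moves along the ray, and the old cell makes at most $C+K$. So there is a cycle in which the old cell rests and the new cell makes $e'\ge1$ moves, at indices above $K$.

For any $j\ge0$, insert $jLe'$ further copies of the first cycle and $jLe$ further copies of the second. If the new cell moves in the first cycle, start it correspondingly higher. Before the tail, the cells remain not close, because the old cell only gets further ahead. The tail is translated by $jLee'$. All guards thus remain satisfied.

Hence, $(s,n)$ has infinitely many successors with label $s'$, contradicting (L2). Both cases are impossible, so every nonempty $\mathcal B$ has a certificate. Enumerating the certificates semi-decides nonemptiness. ∎
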